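\documentclass[12pt]{amsart}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gB}{\mathcal B}
\newcommand{\gD}{\mathcal D}
\newcommand{\gP}{\mathcal P}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\cL}{\mathsf L}
\newcommand{\cR}{\mathsf R}
\newcommand{\cG}{\mathsf G}

\title[The Limits of Revealed Preference Tests]{The Limits of Revealed Preference Tests:\\ Separability and Stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how hard it is to test the ordinal axioms behind subjective probability and discounting. Deciding whether finitely many choices are consistent with Savage's postulates P1--P5 is $\NEXP$-complete. This holds for binary choices between bets, where the postulates are de Finetti's axioms, and for price and quantity data. Without completeness, testing the sure-thing principle on finite menus is $\EXP$-complete. Hence these theories have no linear programming test of polynomial size, whether or not $\mathrm P=\NP$. For separable and stationary preferences over consumption streams the problem is undecidable, and there is a finite data set that is rationalizable, but not by any computable preference.
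\end{abstract}

\maketitle

\section{Introduction}

Since \citet{richter1966} and \citet{afriat1967}, the goal of revealed preference analysis has been to turn a theory about preferences into a condition that can be checked on data. The condition usually says that some graph has no cycle, or that some linear system has a solution. \citet{freer2021} show that many such conditions are instances of one algebraic axiom, which applies when the theory requires preferences to be invariant under a group of transformations. They suggest that transformations which leave the set of alternatives can be handled by truncating them, and they ask which theories can be tested by linear programming.

Two of the most important invariance axioms are of the truncated kind. One is separability, which is the sure-thing principle of \citet{savage1954} and the additivity axiom of \citet{definetti1937}. The other is the stationarity axiom of \citet{koopmans1960}. We show that the theories built on these axioms have no test of the usual form.

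\subsection*{Contribution}
We first consider separability over finitely many states. Deciding whether a data set is rationalizable by a transitive and separable relation is $\EXP$-complete. If the relation must also be complete, the problem is $\NEXP$-complete. Both lower bounds hold with two outcomes and binary menus. The second also holds for Savage's postulates P1--P5, and for choices from linear budgets.

These lower bounds need no conjecture from complexity theory. They imply that, for the complete theories, no mixed integer program of polynomial size is a test, and that violations have no short certificates. By contrast, whether choices between bets agree with a \emph{numerical} probability is decided by a small linear program \citep{scott1964}.

We then add stationarity. For a fixed finite set of outcomes, no algorithm decides whether finitely many choices between streams are rationalizable by a separable and stationary preference. Moreover, one fixed finite data set is rationalizable, but only by preferences that are not computable.

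In both cases the main difficulty is to show that the data sets we construct \emph{are} rationalizable when they should be. This requires a complete order on all alternatives, most of which have nothing to do with the computation being simulated. We design a linear index whose ties are exactly the comparisons that occur in the computation, and then we break those ties by a nonlinear rule.

\subsection*{Related literature}
The closest work is \citet{caradonna2024}. They characterize complete rationalizability for arbitrary invariance axioms, including partial transformations, by the absence of a certain kind of refutation. \citet{chambers2017} show that the testable implications of a wide class of theories can be enumerated. Our results show how hard such conditions are to check for the classical axioms.

Other authors prove hardness for particular models. \citet{echenique2014} and \citet{cherchye2015} show that testing weak separability is $\NP$-hard, and \citet{egozcue2026} shows that testing probabilistic sophistication on pairwise data is $\NP$-complete. \citet{goldsmith2008} prove PSPACE-completeness for reasoning with conditional ceteris paribus statements. \citet{ibeling2023} study the complexity of languages interpreted by numerical probabilities. Bounds at these levels exclude efficient tests only under unproved conjectures. We know of no earlier unconditional lower bound of our kind for these axioms. Tests that assume a functional form, such as those of \citet{varian1983}, \citet{echenique2015} and \citet{polisson2020}, concern stronger theories and are not affected.

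We borrow several ideas. Orders on events that agree with no probability, and their construction by breaking the ties of a measure, go back to \citet{kraft1959}. The description of such orders by cones of ternary vectors is in \citet{fishburn1996} and \citet{conder2004}. The restriction of market data to a grid follows \citet{polisson2020}. Simulating a machine by local rewriting is due to \citet{post1947}, and \citet{goldsmith2008} simulate computations by ceteris paribus changes. For ordered groups, related noncomputability results are due to \citet{downey1986} and \citet{bludov2012}; we do not use them.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} defines the theories and the data. Section \ref{sec:results} states the main results and explains the constructions. Section \ref{sec:applications} draws the consequences for testing and prediction, and Section \ref{sec:conclusion} concludes. Proofs are in the Appendix.

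\section{Preliminaries}\label{sec:prelim}

Let $Z$ be a set of outcomes, let $T$ be a set of states or dates, and let $X=Z^T$. A \emph{preference relation} is a reflexive and transitive relation $\succeq$ on $X$, with strict part $\succ$. A \emph{linear order} is a complete preference relation with no indifference between distinct alternatives. For $E\subseteq T$, the alternative $x_Ez$ agrees with $x$ on $E$ and with $z$ elsewhere. We identify an outcome with the corresponding constant alternative.

\subsection{Theories about preferences}

\begin{defn}
A preference relation is {\bf separable} if
\[
x_Ez\succeq y_Ez \ \text{ implies }\ x_Ez'\succeq y_Ez'
\]
for all $E\subseteq T$ and $x,y,z,z'\in X$. When $T=\N=\{0,1,\ldots\}$, it is {\bf stationary} if
\[
x\succeq y \ \text{ if and only if }\ (\alpha,x_0,x_1,\ldots)\succeq(\alpha,y_0,y_1,\ldots)
\]
for all $\alpha\in Z$ and $x,y\in X$.
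\end{defn}

\noindent{\bf Example:}
Let $X=\{0,1\}^n$, so that alternatives are bets on events. Separability says that $x\succeq y$ implies $x+d\succeq y+d$ whenever both translates lie in $X$. It is therefore the theory given by the translation group $\Z^n$, truncated to $X$. Without the truncation, finitely many strict comparisons $x^t\succ y^t$ are consistent with the theory if and only if the inequalities $w\cdot(x^t-y^t)\ge1$ have a solution $w\in\R^n$.

\begin{defn}
Let $T=\{1,\ldots,n\}$ and let $Z\subseteq\R_+$ have at least two elements. A {\bf Savage preference} is a complete, separable and strictly increasing preference relation such that
\begin{equation}\label{eq:P4}
\alpha_E\beta\succeq\alpha_F\beta\ \text{ implies }\ \alpha'_E\beta'\succeq\alpha'_F\beta'
\end{equation}
for all $E,F\subseteq T$ and all outcomes $\alpha>\beta$ and $\alpha'>\beta'$.
\end{defn}

\noindent
These are Savage's postulates P1--P5 for monetary outcomes and non-null states. Separability is P2, condition \eqref{eq:P4} is P4, and monotonicity gives P3 and P5. When $Z=\{0,1\}$, condition \eqref{eq:P4} is vacuous, and a Savage preference is a qualitative probability in the sense of de Finetti.

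\subsection{Data and Rationalization}
A \emph{data set} $(\gB,C)$ consists of finitely many budgets $B\subseteq X$ and a nonempty set of choices $C(B)\subseteq B$ from each.

\begin{defn}
A preference relation {\bf rationalizes} $(\gB,C)$ if
\[
C(B)=\{x\in B: x\succeq y\text{ for every }y\in B\}\ \text{ for every }B\in\gB.
\]
Given a theory, the data set is {\bf rationalizable} if some preference relation satisfying the theory rationalizes it. It is {\bf completely rationalizable} if that relation can be taken complete.
\end{defn}

\noindent
By transitivity, rationalization means that every chosen alternative is weakly preferred to all of its budget, and strictly preferred to the alternatives not chosen.

In \emph{menu data}, the outcomes and the elements of each budget are listed explicitly. Menu data are \emph{binary} if each budget has two elements and exactly one is chosen. In \emph{market data}, $X=\R^n_+$, and each observation lists strictly positive prices $p^t$ and a bundle $x^t$, both rational. The budget is $B^t=\{y\in X:p^t\cdot y\le p^t\cdot x^t\}$, and $C(B^t)=\{x^t\}$. A stream is \emph{finite} if it equals a fixed outcome $0$ from some date on. The \emph{size} of a data set is the number of bits needed to write it down.

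We write $\EXP$ and $\NEXP$ for the classes of problems solvable in deterministic and nondeterministic time $2^{\mathrm{poly}(N)}$ on inputs of size $N$. Completeness refers to polynomial-time many-one reductions. It is known that $\mathrm P\ne\EXP$ and $\NP\ne\NEXP$ \citep{hartmanis1965,seiferas1978}.

\section{Results}\label{sec:results}

\subsection{Separability}
We start with finitely many states.

\begin{thm}\label{thm:menus}
Consider menu data on $Z^n$ and the theory of separable preferences.
\begin{itemize}
\item[(i)] Deciding whether a data set is rationalizable is $\EXP$-complete.
\item[(ii)] Deciding whether a data set is completely rationalizable is $\NEXP$-complete.
\end{itemize}
Both statements hold already for $Z=\{0,1\}$ and binary data. In that case (ii) also holds if the rationalizing relation must be a Savage preference, a linear order, or both.
\end{thm}

\noindent
In particular, it is $\NEXP$-complete to decide whether finitely many comparisons between events extend to a qualitative probability.

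Here is the idea of the proof. On $\{0,1\}^n$, a separable linear order gives a sign to each nonzero vector $x-y\in\{-1,0,1\}^n$, and transitivity says that no three positive vectors sum to zero. We construct weights $w\gg0$ such that the nonzero differences with $w\cdot(x-y)=0$ are, up to sign, of just two kinds. They encode either a configuration of a small program or one of its instructions. There are exponentially many configurations, and their signs act as Boolean variables. There are few instructions, and each is observed once. Separability then applies that observation to every configuration, so a short data set imposes exponentially many constraints. The construction ensures that there are no other constraints. Thus any solution can be used to break the ties of $w$, and the result is a Savage preference.

\subsection{Market data}
A linear budget reveals infinitely many comparisons at once, and one might hope that this structure helps. It does not.

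\begin{thm}\label{thm:market}
Deciding whether market data are rationalized by a Savage preference is $\NEXP$-complete. The problem is $\NEXP$-hard for every class of complete and separable preference relations that contains the Savage preferences.
\end{thm}

\noindent
For classes of strictly increasing preferences, the lower bound also holds under Afriat's weaker notion, in which $x^t$ need only be one of the best bundles in $B^t$.

\subsection{Stationarity}
With infinitely many dates, stationarity applies each observation at every date. This is enough to run a computation of unbounded length.

\begin{thm}\label{thm:streams}
Consider the theory of separable and stationary preferences on $Z^\N$. There are a finite set $Z$ and a binary data set $\gD$, involving only finite streams, with the following properties.
\begin{itemize}
\item[(i)] $\gD$ is completely rationalizable.
\item[(ii)] No separable and stationary preference relation that rationalizes $\gD$ is computable on finite streams.
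\item[(iii)] Given one more binary choice between finite streams, it is undecidable whether the enlarged data set is rationalizable, and it is undecidable whether it is completely rationalizable. In both cases the set of positive instances is not recursively enumerable.
\end{itemize}
\end{thm}

\noindent
The proof uses a single linear order for (i) and for all the positive instances of the reduction in (iii). That order is impatient and respects date-by-date dominance, so adding these two properties to the theory leaves the theorem unchanged.

\section{Applications}\label{sec:applications}

\subsection{Programming tests}
A programming test translates a data set into a system of inequalities that is feasible exactly when the data are consistent with the theory. Afriat's inequalities and the integer programs of \citet{cherchye2015} are examples.

\begin{cor}\label{cor:programs}
There is $\varepsilon>0$ such that the following hold, where $N$ is the size of the data.
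\begin{itemize}
\item[(i)] For the problem in Theorem \ref{thm:menus}(i), no linear programming test can be constructed in time $O(2^{N^\varepsilon})$.
\item[(ii)] For the problems in Theorem \ref{thm:menus}(ii) and for Savage preferences in Theorem \ref{thm:market}, no mixed integer linear programming test can be constructed in time $O(2^{N^\varepsilon})$.
\item[(iii)] For separable and stationary preferences, no algorithm constructs a test consisting of finitely many polynomial inequalities with rational coefficients in real and integer unknowns.
\end{itemize}
\end{cor}

\subsection{Revealed preference axioms}
When data violate the strong axiom of revealed preference, a short cycle shows it. When choices between bets agree with no numerical probability, a short list of multipliers shows it. The ordinal theories have no such property.

\begin{cor}\label{cor:certificates}
For the problems in Corollary \ref{cor:programs}(ii), there is no system of certificates of violation that have polynomial size, can be verified in polynomial time, and exist exactly for the inconsistent data sets.
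\end{cor}

\noindent
With at least three states, a continuous, strictly increasing and separable preference on $\R_+^n$ has an additive representation \citep{debreu1960}. Our lower bound does not cover that case. It does cover the weaker assumption that is usually made to guarantee that optimal choices exist.

\begin{cor}\label{cor:usc}
It is $\NEXP$-hard to decide whether market data are rationalized by a separable preference with a strictly increasing and upper semicontinuous utility function.
\end{cor}

\subsection{Prediction}
A data set \emph{predicts} $x$ over $y$ if $x\succ y$ for every complete preference relation that satisfies the theory and rationalizes the data.

\begin{cor}\label{cor:prediction}
For separable and stationary preferences, it is undecidable whether the fixed data set $\gD$ of Theorem \ref{thm:streams} predicts one given finite stream over another.
\end{cor}

\section{Concluding remarks}\label{sec:conclusion}

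The ordinal axioms of de Finetti, Savage and Koopmans are often regarded as the testable part of their theories, and the richness and continuity assumptions as technical. For testing, the technical assumptions matter a great deal. They lead to numerical representations, and for subjective probability on bets this replaces a $\NEXP$-complete problem by a linear program. Likewise, truncating a group of transformations is not harmless, even when the group is $\Z^n$.

Our bounds concern exact tests in the worst case, with a growing number of states. They place the classical theories outside the reach of linear programming, but they do not characterize the theories within its reach. Two questions about streams also remain. The outcome set in Theorem \ref{thm:streams} is large, and we do not know whether two outcomes suffice. In addition, Koopmans postulates independence only for the first periods and relies on topological assumptions to extend it. We assume separability outright, and our proof does not cover his limited version on a finite outcome set.

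\appendix
\numberwithin{lemma}{section}

\section{Proofs for Section \ref{sec:results}}

A vector is \emph{ternary} if its entries lie in $\{-1,0,1\}$. We write $d^+$ and $d^-$ for its positive and negative parts. Let $K$ be a subset of an abelian group with $0\in K=-K$. A \emph{sign rule} on $K$ is a map $\sigma:K\setminus\{0\}\to\{-1,1\}$ such that $\sigma(-v)=-\sigma(v)$ and no three elements with the same sign sum to zero. A sign rule on $\{-1,0,1\}^I$ defines a separable linear order on $\{0,1\}^I$, in which $x\succ y$ if $\sigma(x-y)=1$.

\begin{lemma}\label{lem:lex}
Let $0\in K'=-K'$, let $D$ be a homomorphism from the ambient group to a totally ordered abelian group, and let $K=\{v\in K':D(v)=0\}$. Every sign rule on $K$ extends to a sign rule on $K'$ by giving each $v\notin K$ the sign of $D(v)$.
\end{lemma}

\begin{proof}
If three positive elements sum to zero, their images under $D$ are nonnegative and sum to zero. Hence all three lie in $K$, which is impossible.
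\end{proof}

Given a separable preference relation on $\{0,1\}^I$, let $\gP$ be the set of ternary $d$ with $d^+\succeq d^-$, and let $\gP^\circ$ be the set of those with $d^+\succ d^-$. By separability, $x\succeq y$ if and only if $x-y\in\gP$. If the relation is complete, then $d\notin\gP$ implies $-d\in\gP^\circ$.

\begin{lemma}\label{lem:cone}
If $d,d'\in\gP$ and $d+d'$ is ternary, then $d+d'\in\gP$. If also $d$ or $d'$ lies in $\gP^\circ$, then $d+d'\in\gP^\circ$.
\end{lemma}

\begin{proof}
Let $y_i=1$ if $d_i=-1$ or $d'_i=1$, and let $y_i=0$ otherwise. Since $d+d'$ is ternary, $y+d$ and $y-d'$ lie in $\{0,1\}^I$. Now apply transitivity to $y+d\succeq y\succeq y-d'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:menus}}
We proceed in five steps.

\medskip\noindent{\bf (1) A hard problem.}
An \emph{instance} consists of a set of names $W=\{0,1\}^m$ and Boolean circuits deciding relations $H\subseteq W^3$ and $O\subseteq W^2$, such that $(x,y,z)\in H$ implies $(x,y)\notin O$. Write $\mathbf 0$ and $\mathbf 1$ for the constant names. A \emph{solution} is a set $Y\subseteq W$ with $\mathbf 1\in Y$ and $\mathbf 0\notin Y$ such that
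\begin{itemize}
\item[--] if $(x,y,z)\in H$ and $x,y\in Y$, then $z\in Y$;
\item[--] if $(x,y)\in O$, then $x\in Y$ or $y\in Y$.
\end{itemize}

\begin{lemma}\label{lem:hard}
Deciding whether an instance has a solution is $\NEXP$-hard. It is $\EXP$-hard for instances with $O=\emptyset$.
\end{lemma}

\begin{proof}
We use two known results. Satisfiability is $\NEXP$-complete for 3CNF formulas given by a circuit that computes the literals of the $j$th clause from the binary expansion of $j$ \citep{papadimitriou1986,papadimitriou1994}. Also, $\EXP$ is the class of languages accepted by alternating machines in polynomial space \citep{chandra1981}.

Given such a formula, give distinct nonconstant names to its literals and clauses. Let $O$ consist of the pairs $(\ell,\neg\ell)$. For each clause $j=\ell_1\vee\ell_2\vee\ell_3$ with $\ell_2\neq\neg\ell_1$, put $(\neg\ell_1,\neg\ell_2,j)$ and $(j,\neg\ell_3,\mathbf 0)$ in $H$. A satisfying assignment gives a solution, consisting of $\mathbf 1$, the true literals, and the clauses whose first two literals are false. Conversely, given a solution $Y$, choose for each variable one of its literals in $Y$ and make it true. A false clause would force $\mathbf 0\in Y$.

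Given an alternating machine with binary branching and an input, give distinct nonconstant names to its configurations. Put in $H$ the triple $(\mathbf 1,\mathbf 1,z)$ if $z$ is an accepting final configuration, $(x,x,z)$ if $z$ is existential with successor $x$, and $(x,y,z)$ if $z$ is universal with successors $x,y$. Add $(x,x,\mathbf 0)$ for the initial configuration $x$. With $O=\emptyset$, a solution exists exactly when the machine does not accept, and $\EXP$ is closed under complement. In both reductions the circuits can be built in polynomial time.
\end{proof}

\noindent{\bf (2) A program for the instance.}
A \emph{program} consists of finitely many binary registers and a directed graph. Each node $q$ has a set $F_q$ of active registers. A \emph{configuration} $[q,x]$ is a node together with an assignment $x\in\{0,1\}^{F_q}$. Each edge $p\to q$ is of one of three types:
\begin{itemize}
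\item[--] it is \emph{idle}, and $F_p=F_q$;
\item[--] it \emph{reads} $\beta\in\{0,1\}$ from a register $i\notin F_q$, and $F_p=F_q\cup\{i\}$;
\item[--] it \emph{writes} $\beta\in\{0,1\}$ to a register $i\notin F_p$, and $F_q=F_p\cup\{i\}$.
\end{itemize}
The edge \emph{leads} from $[p,x]$ to $[q,y]$ if $x$ and $y$ agree on $F_p\cap F_q$ and, when the edge is not idle, register $i$ holds $\beta$ at the end where it is active.

Suppose that a circuit decides a relation between assignments to $F_p$ and assignments to $F_q$. We can build a \emph{block} of polynomial size from $p$ to $q$ in which a path leads from $[p,x]$ to $[q,y]$ exactly when $x$ and $y$ are related. The block uses fresh scratch registers. First it moves $x$ to scratch, one bit at a time, with one branch for each value of the bit. Next it guesses $y$, writing each bit both to its register and to scratch. It then evaluates the gates in order; a register is inspected by reading a value and writing it back. Finally it reads $1$ from the output of the circuit and reads either value from every other scratch register. The branches rejoin after each bit or gate.

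Given an instance, take three \emph{main} nodes $a,b,s$. Let $F_a$ and $F_b$ be disjoint sets of $m$ registers, and let $F_s=F_a\cup F_b$. Join the main nodes by four blocks, which lead as follows:
\begin{align*}
[a,x]&\text{ to }[b,x], & [a,z]&\text{ to }[s,xy]\ \text{ if }(x,y,z)\in H,\\
[b,x]&\text{ to }[a,x], & [s,xy]&\text{ to }[a,\mathbf 1]\ \text{ if }(x,y)\in O.
\end{align*}
Then replace each edge by a path of three edges, of which the outer two are idle. Let $Q$ be the resulting set of nodes. Ignoring directions, the graph has these properties:
\begin{itemize}
\item[(G1)] it has no loops, parallel edges or triangles;
\item[(G2)] the main nodes are at distance at least three from each other;
\item[(G3)] an end of a read or write edge is not a main node, and its only other edge is idle.
\end{itemize}

\medskip\noindent{\bf (3) The program as a set of lattice points.}
Let $\mu_q$ be the unit vector of $q$ in $\Z^{Q\setminus\{s\}}$ for $q\ne s$, and let $\mu_s=\mu_a+\mu_b$. The \emph{modes} are the vectors $\pm\mu_q$ and the vectors $\mu_p-\mu_q$ with $p,q$ adjacent. Let $\Lambda$ be the lattice of pairs $(u,r)$, where $u\in\Z^{Q\setminus\{s\}}$ and $r$ has one integer entry for each register. We identify $[q,x]$ with $(\mu_q,x)\in\Lambda$, putting $0$ in the inactive registers. Thus
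\[
[s,xy]=[a,x]+[b,y].
\]
If an edge $p\to q$ leads from $c$ to $c'$, then $c-c'$ depends only on the edge. We call it the \emph{step} of the edge. Its first component is $\mu_p-\mu_q$. Its second is $0$, $\beta e_i$ or $-\beta e_i$, according to whether the edge is idle, reads or writes. Let $K\subseteq\Lambda$ consist of $0$, the configurations, the steps, and their negatives.

\begin{lemma}\label{lem:forms}
One can compute in polynomial time a list of integer linear forms on $\Lambda$, including all the coordinates, such that $v\in K$ if and only if every form takes a value in $\{-1,0,1\}$ at $v$. Moreover, for any two nonzero elements of $K$, some form in the list vanishes at neither.
\end{lemma}

\begin{proof}
Call a form in $u$ \emph{admissible} if it takes values in $\{-1,0,1\}$ on all modes. Let $\alpha_i$ be the form in $u$ with $\alpha_i(\mu_q)=1$ if $i\in F_q$ and $\alpha_i(\mu_q)=0$ otherwise. It exists because $F_s$ is the disjoint union of $F_a$ and $F_b$. The list consists of:
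\begin{itemize}
\item[(F1)] all admissible forms in $u$ with at most three nonzero coefficients, each equal to $\pm1$;
\item[(F2)] the forms $r_i$ and $2r_i-\alpha_i(u)$, for each register $i$;
\item[(F3)] the form $(2\beta-1)(2r_i-\alpha_i(u))+u_q$, for each edge that reads or writes $\beta$ in register $i$, where $q$ is the end at which $i$ is inactive.
\end{itemize}

{\bf ($\Rightarrow$)} The forms in (F1) and (F2) are bounded by one in absolute value on $K$. Consider a form in (F3). It equals $1$ on configurations at $q$, and it equals $0$ on the step of its own edge. On the step of the other edge at $q$ it equals $\pm1$, since that edge is idle by (G3). On all other configurations and steps $u_q=0$, and the bound follows from (F2).

{\bf ($\Leftarrow$)} Suppose that $(u,r)$ satisfies all the bounds. We first show that $u$ is zero or a mode. The coordinates $u_p$ are admissible, and so are the sums $u_p+u_q$ for distinct $p,q$ with $\{p,q\}\ne\{a,b\}$. Hence $u$ is ternary, and each of the sets $U^\pm=\{p:u_p=\pm1\}$ has at most one element or equals $\{a,b\}$. If either set is empty, we are done, so suppose that neither is.

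The form $u_a-u_b$ is admissible by (G2), so $U^+$ and $U^-$ do not both meet $\{a,b\}$. After a change of sign, $U^-=\{q\}$ with $q\notin\{a,b\}$. For each $p\in U^+$, the form $u_p-u_q$ takes the value $2$, so it is not admissible. This means that $q$ is adjacent to $p$, or else $p\in\{a,b\}$ and $q$ is adjacent to $s$.

If $q$ is not adjacent to $s$, it is adjacent to all of $U^+$. Then $U^+$ is a singleton by (G2), and $u$ is a mode. If $q$ is adjacent to $s$, then $u$ is a mode unless $U^+$ is $\{a\}$ or $\{b\}$. Say that $U^+=\{a\}$. The form $u_a-u_b-u_q$ equals $1$ at $\mu_a$, equals $-1$ at $\mu_b$ and $\mu_q$, and vanishes at every other $\mu_p$. By (G2), $a$ is adjacent to neither $b$ nor $q$, so this form is admissible. It takes the value $2$ at $u$, a contradiction. The case $U^+=\{b\}$ is symmetric.

It remains to determine $r$. By (F2), $r_i=0$ when $\alpha_i(u)=0$, and $r_i\in\{0,1\}$ when $\alpha_i(u)=1$. So $u=0$ gives $r=0$, and $u=\mu_q$ gives a configuration. If $u$ is the mode of an idle edge, then $r=0$. In the remaining case we may assume, after a change of sign, that $u=\mu_p-\mu_q$ with $F_p=F_q\cup\{i\}$. Then $r=\beta'e_i$ with $\beta'\in\{0,1\}$. If $\beta'$ differed from the value $\beta$ of the edge, its form in (F3) would equal $-2$. Hence $(u,r)$ is a step or the negative of one.

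For the last claim, let $u$ and $u'$ be the modes of two nonzero elements of $K$. If their supports meet, a coordinate works. Otherwise pick $p$ in the support of $u$ and $q$ in that of $u'$. The sum of these two coordinates works, or their difference if $\{p,q\}=\{a,b\}$.
\end{proof}

\begin{lemma}\label{lem:triples}
If three nonzero elements of $K$ sum to zero, then up to order and a common sign they are
\[
[s,xy],\ -[a,x],\ -[b,y]\qquad\text{or}\qquad c,\ -c',\ -t,
\]
where $t$ is the step of an edge leading from $c$ to $c'$.
\end{lemma}

\begin{proof}
Write the modes formally as $\pm e_p$ or $e_p-e_q$ in $\Z^Q$. Passing from $e$ to $\mu$ identifies exactly those vectors that differ by a multiple of $e_s-e_a-e_b$. By (G2), each formal mode involves at most one main node. So distinct formal modes remain distinct and nonzero.

The formal modes of the three elements sum to a multiple of $e_s-e_a-e_b$. If the multiple is nonzero, each of them involves exactly one main node. Any other node that appeared would have to cancel, and so would be adjacent to two main nodes, contrary to (G2). This gives the first case.

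If the multiple is zero, regard $\pm e_p$ as an oriented edge between $p$ and an extra node. The three oriented edges then form a triangle, which by (G1) passes through the extra node. So, up to a common sign, the elements are $c,-c',-t$ for configurations $c,c'$ and a step $t=c-c'$. Since inactive registers hold $0$, this equation says that the edge of $t$ leads from $c$ to $c'$.
\end{proof}

\noindent{\bf (4) States and weights.}
Let $\nu$ be the rank of $\Lambda$. Write the forms of Lemma \ref{lem:forms} as $\ell_1,\ldots,\ell_n$, listing each one twice and starting with the $\nu$ coordinates. The indices $1,\ldots,n$ will be the states of the world. Let $\iota(v)=(\ell_1(v),\ldots,\ell_n(v))$, an injective linear map. Take an integer $M>1+\max_j\|\ell_j\|_1$, and define $w\in\Z^n$ by
\[
w\cdot d=\sum_{j>\nu}M^j\bigl(d_j-\ell_j(d_1,\ldots,d_\nu)\bigr).
\]
For ternary $d$, each term in parentheses is an integer smaller than $M$ in absolute value. The sum therefore vanishes only if all these terms do. By Lemma \ref{lem:forms},
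\begin{equation}\label{eq:ties}
\{d\in\{-1,0,1\}^n:w\cdot d=0\}=\iota(K).
\end{equation}
No unit vector lies in $\iota(K)$, because every form is repeated. So $w_j\neq0$ for all $j$. Whenever $w_j<0$, change the signs of both $w_j$ and $\ell_j$. This preserves \eqref{eq:ties} and makes $w\gg0$.

To \emph{observe} $v\in K\setminus\{0\}$ means to record that $\iota(v)^+$ is chosen over $\iota(v)^-$. The data set of the instance observes every step, the vector $[a,\mathbf 1]$, and the vector $-[a,\mathbf 0]$. The data set and $w$ can be computed in polynomial time.

\medskip\noindent{\bf (5) Equivalence.}

\begin{lemma}\label{lem:reduction}
\begin{itemize}
\item[(a)] If the instance has a solution, its data set is rationalized by a separable linear order in which $w\cdot x>w\cdot y$ implies $x\succ y$. In particular, this order is a Savage preference.
\item[(b)] Suppose that a separable preference relation rationalizes the data set. If the relation is complete, or if $O=\emptyset$, then the instance has a solution.
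\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Y$ be a solution. Call $[a,x]$ and $[b,x]$ \emph{true} if $x\in Y$. Call $[s,xy]$ true if $x,y\in Y$ or $(x,y)\in O$. Call a configuration inside a block true if a path leads from it to a true configuration at the end of that block. All other configurations are false.

We claim that if an edge leads from $c$ to a true configuration, then $c$ is true. Inside a block this holds by definition. If $c$ is at a main node, then one of the four blocks leads from $c$ to a true configuration. For the blocks between $a$ and $b$ the claim is immediate. For the block from $s$ to $a$ it holds because $(x,y)\in O$ makes $[s,xy]$ true. For the block from $a$ to $s$, let $(x,y,z)\in H$ with $[s,xy]$ true. Then $(x,y)\notin O$, so $x,y\in Y$, and hence $z\in Y$.

Give the sign $1$ to steps and true configurations, give the sign $-1$ to false configurations, and extend by $\sigma(-v)=-\sigma(v)$. We check the two triples of Lemma \ref{lem:triples}. The configuration $[s,xy]$ is true if $x,y\in Y$, and it is false if $x,y\notin Y$ because $Y$ is a solution. So the first triple has mixed signs. In the second triple $-t$ is negative, and by the claim $c$ and $-c'$ are not both negative. Hence $\sigma$ is a sign rule on $K$.

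By \eqref{eq:ties} and Lemma \ref{lem:lex} with $D(d)=w\cdot d$, it extends to a sign rule on $\{-1,0,1\}^n$. All observed vectors are positive, so the associated order rationalizes the data.

(b) Call $v\in K$ \emph{approved} if $\iota(v)\in\gP$. Every step is approved. If an edge leads from $c$ to $c'$, then $c$ is the sum of $c'$ and a step. By Lemma \ref{lem:cone}, approval therefore passes backward along paths.

Let $Y=\{x:[a,x]\text{ is approved}\}$. The blocks between $a$ and $b$ show that $[b,x]$ is approved if and only if $x\in Y$. The last two observations give $\mathbf 1\in Y$ and $\mathbf 0\notin Y$. If $(x,y,z)\in H$ and $x,y\in Y$, then $[s,xy]=[a,x]+[b,y]$ is approved, and so is $[a,z]$.

Finally let $(x,y)\in O$, so that the relation is complete. The configuration $[s,xy]$ is approved, because it leads to $[a,\mathbf 1]$. If $x,y\notin Y$, then $-\iota([a,x])$ and $-\iota([b,y])$ lie in $\gP^\circ$. By Lemma \ref{lem:cone} so does $-\iota([s,xy])$, a contradiction.
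\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:menus}]
Lemmas \ref{lem:hard} and \ref{lem:reduction} give all the lower bounds. For the upper bounds, note that $Z^n$ has at most exponentially many elements. For (ii), guess the relation and check the axioms and the data. For (i), close the observed weak comparisons under reflexivity, transitivity and separability, which takes exponential time. The data are rationalizable exactly when this smallest candidate reverses none of the observed strict comparisons.
\end{proof}

\subsection{Proof of Theorem \ref{thm:market}}
Let $\Theta\subseteq\R_+$ be a finite set containing $0$ and $1$. For $y\in\R^n_+$, let $\lfloor y\rfloor\in\Theta^n$ be obtained by rounding each coordinate down to $\Theta$.

\begin{lemma}\label{lem:grid}
Consider market data with every $x^t\in\Theta^n$. They are rationalized by a Savage preference on $\R_+^n$ if and only if there is a Savage preference on $\Theta^n$ with $x^t\succ z$ for all $t$ and all $z\in\Theta^n\cap B^t$ other than $x^t$.
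\end{lemma}

\begin{proof}
{\bf ($\Rightarrow$)} Restrict the preference to $\Theta^n$.

{\bf ($\Leftarrow$)} Write $E\trianglerighteq F$ if $1_E0\succeq1_F0$. This is a complete, transitive, separable and strictly increasing order on events. To compare $y,z\in\R^n_+$, first compare $\lfloor y\rfloor$ and $\lfloor z\rfloor$. If they are indifferent, compare the events $\{i:y_i\ge\theta\}$ and $\{i:z_i\ge\theta\}$ by $\trianglerighteq$, at the largest $\theta>0$ for which they are not equivalent. Such values of $\theta$ form a finite union of bounded intervals closed on the right, so there is a largest one if there is any. If there is none, declare $y$ and $z$ indifferent.

Any three bundles are thus compared by a finite lexicographic list of complete preference relations, so the result is complete and transitive. It is separable because each criterion is. It is strictly increasing because the first criterion is weakly increasing and $\trianglerighteq$ is strictly increasing. For $\alpha>\beta$, the first criterion either ranks $\alpha_E\beta$ and $\alpha_F\beta$ as $\trianglerighteq$ ranks $E$ and $F$, or it ties them. In case of a tie, the second stage ranks them as $\trianglerighteq$ does. Hence \eqref{eq:P4} holds.

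Let $z\in B^t$, so that $\lfloor z\rfloor\in B^t$. If $\lfloor z\rfloor\ne x^t$, the first criterion ranks $x^t$ strictly above $z$. If $\lfloor z\rfloor=x^t$, then $z\ge x^t$, and positive prices force $z=x^t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:market}]
For membership in $\NEXP$, let $\Theta$ consist of $0$, $1$ and the observed quantities, guess a preference on $\Theta^n$, and apply Lemma \ref{lem:grid}.

For hardness, start from the binary data set of an instance. Suppose that it records $x=d^+$ chosen over $y=d^-$. Both vectors are nonzero, since $d\ne0$, $w\cdot d=0$ and $w\gg0$. Replace this observation by the purchase of $x$ at the prices $p=w+\pi\gg0$, where
\[
\pi_j=\begin{cases}0&\text{if }d_j=1,\\ -1/(4n^2)&\text{if }d_j=-1,\\ 1/(2n)&\text{if }d_j=0.\end{cases}
\]
Then $p\cdot y<p\cdot x$. So a complete and separable preference that rationalizes the market data has $x\succ y$, and its restriction to $\{0,1\}^n$ rationalizes the binary data. The same is true under Afriat's notion if the preference is strictly increasing. By Lemma \ref{lem:reduction}(b), the instance has a solution.

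Conversely, suppose that the instance has a solution, and take the order of Lemma \ref{lem:reduction}(a). Let $z\in\{0,1\}^n$ satisfy $p\cdot z\le p\cdot x$. Since $\pi\cdot x=0$, $|\pi\cdot z|<1$ and $w$ is integral, we have $w\cdot z\le w\cdot x$. If the inequality is strict, then $x\succ z$. Otherwise $\pi\cdot z\le0$, which forces $z_j=0$ whenever $d_j=0$. Then $x-z$ and $z-y$ have disjoint supports, and both lie in $\iota(K)$ by \eqref{eq:ties}. By the last claim of Lemma \ref{lem:forms}, one of them is zero. Thus $z=x$ or $z=y$, and $x\succ y$. Lemma \ref{lem:grid} with $\Theta=\{0,1\}$ now gives a Savage preference that rationalizes the market data.
\end{proof}

\subsection{Proof of Theorem \ref{thm:streams}}
There are disjoint recursively enumerable sets that no recursive set separates \citep[see][]{rogers1967}. Fix a deterministic Turing machine that accepts the inputs in one such set, rejects those in the other, and runs forever on the rest. Its tape is infinite to the right and has blank symbol $\square$, and its head moves left or right at every step. We may assume that, when started on an input, it never moves off the tape, and it halts only with a blank tape and the head on the first cell.

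Call a machine configuration \emph{good} if the run from it reaches this final configuration in the accepting state. Since the machine is deterministic, two consecutive configurations are both good or both not good.

\medskip\noindent{\bf (1) Tiles and words.}
Below, $a,b$ are tape symbols and $p,q$ are states of the machine. The \emph{plain colors} are $0,\cL,\cR$. The \emph{transit colors} are $\cG$, the colors $q^{\to}$ and $q^{\gets}$ for each $q$, and a primed twin of each of these. A \emph{tile} is a triple (left color, content, right color). The tiles are
\begin{gather*}
(0,\triangleright,\cL),\quad(\cL,a,\cL),\quad(\cL,qa,\cR),\quad(\cR,a,\cR),\quad(\cR,\triangleleft,0),\\
(\cL,a,q^\to),\quad(q^\to,a,\cR),\quad(\cL,a,q^\gets),\quad(q^\gets,a,\cR),\quad(\cR,\square,\cG),\quad(\cG,\triangleleft,0),
\end{gather*}
together with copies of those in the second line in which the transit color is primed. The first tile is the \emph{start tile}. We write $\varnothing$ for an empty place, both of whose colors are $0$.

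A \emph{move} rewrites two neighboring places and changes the color between them. It consists of any left half and any right half with the same color change in the following table.
{\small
\[
\begin{array}{c|c|c|c}
&\text{color}&\text{left half}&\text{right half}\\ \hline
1&\cR\mapsto q^\to&(\cL,pa,\cR)\mapsto(\cL,b,q^\to)\ {}^{*}&(\cR,a,\cR)\mapsto(q^\to,a,\cR)\\
2&q^\to\mapsto\cL&(\cL,a,q^\to)\mapsto(\cL,a,\cL)&(q^\to,a,\cR)\mapsto(\cL,qa,\cR)\\
3&\cL\mapsto q^\gets&(\cL,a,\cL)\mapsto(\cL,a,q^\gets)&(\cL,pa,\cR)\mapsto(q^\gets,b,\cR)\ {}^{*}\\
4&q^\gets\mapsto\cR&(\cL,a,q^\gets)\mapsto(\cL,qa,\cR)&(q^\gets,a,\cR)\mapsto(\cR,a,\cR)\\
5&0\mapsto\cG&(\cR,\triangleleft,0)\mapsto(\cR,\square,\cG)&\varnothing\mapsto(\cG,\triangleleft,0)\\
6&\cG\mapsto\cR&(\cR,\square,\cG)\mapsto(\cR,\square,\cR)&(\cG,\triangleleft,0)\mapsto(\cR,\triangleleft,0)
\end{array}
\]}%
The tape symbols in the two halves are chosen independently. A starred half is present when the machine, in state $p$ and reading $a$, writes $b$, enters $q$ and moves in the indicated direction. Each row also has a \emph{twin}, in which the transit color is primed and every $\mapsto$ is reversed. We will use three facts:
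\begin{itemize}
\item[(M1)] a left half changes the right color and not the left, and a right half does the opposite;
\item[(M2)] every color change joins a plain color to a transit color, and no change occurs in both directions;
\item[(M3)] the start tile occurs in no half, and it is the only tile with left color $0$.
\end{itemize}

A \emph{word} is a sequence of tiles with matching colors that begins with the start tile. It ends at the first tile with right color $0$, or is infinite if there is none. A finite word passes from $\cL$ to $\cR$ exactly once, and so it represents a machine configuration. The tape consists of the symbols between $\triangleright$ and $\triangleleft$, followed by blanks. The state is $q$, and the head is on the tile $(\cL,qa,\cR)$, or on the tile immediately to the right of the color $q^\to$, or on the tile immediately to the left of the color $q^\gets$. Primed colors are read in the same way.

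Rows 1 and 3 perform one step of the machine, and their twins undo one step. The other moves leave the represented configuration unchanged. Let $\chi(c)=1$ if the word $c$ is finite and represents a good configuration, and let $\chi(c)=-1$ otherwise. Then moves preserve $\chi$.

Call two tiles \emph{adjacent} if some half turns one into the other.

\begin{lemma}\label{lem:words}
Suppose that the words $c$ and $c'$ have equal or adjacent tiles at every position where both have a tile. Then $\chi(c)=\chi(c')$.
\end{lemma}

\begin{proof}
This is clear if both words are infinite. Otherwise let $c$ be finite and no longer than $c'$. If $c'$ is longer, then at the last position of $c$ the right colors differ, and one of them is $0$. The two tiles there form the left half of row 5 or of its twin. So $c'$ has exactly one more tile, which forms the corresponding right half with $\varnothing$. In this case pad $c$ with $\varnothing$.

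Now each position at which the words differ carries a half. By (M1), these positions form disjoint neighboring pairs, one around each color that differs. By (M2), the two halves of a pair form a move, applied either forward or backward. Applying these moves one at a time turns $c$ into $c'$.
\end{proof}

\noindent{\bf (2) A sign rule.}
Let $\Gamma$ be the set of tiles, and set $e_\varnothing=0$ in $\Z^\Gamma$. Let $V\subseteq\Z^\Gamma$ consist of $0$, the vectors $\pm e_g$, and the vectors $e_g-e_h$ with $g,h$ adjacent. Let $\ell_1,\ldots,\ell_k$ list the coordinates $v_g$ first, then the sums $v_g+v_h$ for distinct tiles, and then the differences $v_g-v_h$ for distinct nonadjacent tiles. Then $v\in V$ if and only if $(\ell_1(v),\ldots,\ell_k(v))$ is ternary.

Assign a unit vector to each nonzero color, and the zero vector to the color $0$. Let $\lambda$ and $\rho$ be the linear maps that send $e_g$ to the vectors of the left and right colors of $g$. Let $K$ now be the set of sequences $v:\Z\to V$ that vanish at all sufficiently negative indices and satisfy
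\begin{equation}\label{eq:match}
\rho(v(\tau))=\lambda(v(\tau+k))\ \text{ for every }\tau\in\Z.
\end{equation}
A word $c=(c_0,c_1,\ldots)$ defines an element of $K$ by putting $e_{c_j}$ at the index $jk$. A move with halves $g\mapsto h$ and $g'\mapsto h'$ defines an element of $K$ by putting $e_g-e_h$ at the index $0$ and $e_{g'}-e_{h'}$ at the index $k$.

Let $v\in K$ be nonzero, and let $\tau$ be its first nonzero index. Then $\lambda(v(\tau))=0$. By (M1) and (M3) there are two cases.
\begin{itemize}
\item[--] $v(\tau)=\pm(e_g-e_h)$ for a left half $g\mapsto h$. By (M2) this expression is unique. Set $\sigma(v)=\pm1$ accordingly.
\item[--] $v(\tau)=\pm e_g$ for the start tile $g$. By (M3), the only elements of $V$ that $\lambda$ maps to a unit vector are the vectors $e_h$. So \eqref{eq:match} shows that the entries of $\pm v$ at $\tau,\tau+k,\ldots$ begin by spelling a word $c$. Set $\sigma(v)=\pm\chi(c)$.
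\end{itemize}

\begin{lemma}\label{lem:signrule}
The map $\sigma$ is a sign rule on $K$, and it is invariant under shifts of the index.
\end{lemma}

\begin{proof}
Antisymmetry and shift invariance are clear. Let $v^1+v^2+v^3=0$ with all three terms nonzero, and let $\tau$ be the first index at which one of them is nonzero.

Suppose that the start tile occurs at $\tau$. By (M3) it occurs in exactly two terms, with opposite signs. Say that $v^1$ begins with the word $c$ and $-v^2$ with the word $c'$. At each position $j$ where both words have a tile,
\[
e_{c'_j}-e_{c_j}=v^3(\tau+jk)\in V.
\]
By Lemma \ref{lem:words}, $\chi(c)=\chi(c')$. Hence $\sigma(v^1)=-\sigma(v^2)$.

Otherwise, each nonzero entry at $\tau$ comes from a left half. Their images under $\rho$ are differences between a plain color and a transit color, and these images sum to zero. The sum of the transit coordinates of each image is $\pm1$, so there are exactly two nonzero entries. They make the same color change in opposite directions. By (M2), the corresponding terms have opposite signs.
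\end{proof}

\noindent{\bf (3) A preference over streams.}
Consider the group of integer arrays $d=(d_j(\tau))$, with $1\le j\le k$ and $\tau\in\Z$, that vanish for all sufficiently negative $\tau$. Embed $K$ in this group by $\iota(v)_j(\tau)=\ell_j(v(\tau))$. Given $d$, let $v(\tau)\in\Z^\Gamma$ consist of the first $|\Gamma|$ entries of $d(\tau)$, and define
\[
D(d)(\tau)=\Bigl(\bigl(d_j(\tau)-\ell_j(v(\tau))\bigr)_{j\le k},\ \lambda(v(\tau))-\rho(v(\tau-k))\Bigr).
\]
Order the values of $D$ lexicographically, first by $\tau$ and then by coordinate. A ternary array satisfies $D(d)=0$ exactly when it lies in $\iota(K)$. By Lemma \ref{lem:lex}, $\sigma$ extends to a shift-invariant sign rule on all ternary arrays in the group.

Let $Z=\{0,1,\ldots,k\}$. For $x\in Z^\N$, set $\phi(x)_j(\tau)=1$ if $\tau+j\ge0$ and $x_{\tau+j}=j$, and set it equal to $0$ otherwise. The map $\phi$ is injective. Define a linear order on $Z^\N$ by
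\[
x\succ^*y\quad\text{if}\quad\sigma(\phi(x)-\phi(y))=1.
\]
The difference $\phi(x)-\phi(y)$ does not depend on the outcomes that $x$ and $y$ share, so the order is separable. Putting a common outcome in front of $x$ and $y$ shifts the difference by one index, so the order is stationary.

We also check the remark following the theorem. Every nonzero element of $K$ is nonzero at two indices that are $k$ apart. If $x$ and $y$ differ at exactly one date, then $\phi(x)-\phi(y)$ is supported on $k$ consecutive indices, and so its image under $D$ is nonzero. Thus the ranking of single outcomes is decided by $D$. A locally finite sum of lexicographically positive terms is positive, which gives dominance. A positive term exceeds its own delayed copy, which gives impatience: receiving the better of two outcomes first is strictly preferred.

\medskip\noindent{\bf (4) The data.}
Let $X_0$ be the set of streams with $x_0=0$ and $x_{ik+j}\in\{0,j\}$ for all $i\ge0$ and $1\le j\le k$. The map $\phi$ identifies $X_0$ with the $\{0,1\}$-valued arrays supported on $\tau\in\{0,k,2k,\ldots\}$. Each coordinate of such an array corresponds to its own date. For a nonzero $v\in K$ with finite support in this set of indices, to \emph{observe} $v$ means to record that $\phi^{-1}(\iota(v)^+)$ is chosen over $\phi^{-1}(\iota(v)^-)$. Both streams are finite.

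Let $c_{\rm acc}$ and $c_{\rm rej}$ be the words with three tiles that represent the two final configurations. For an input $\omega$, let $c_\omega$ be the shortest word with plain colors that represents the initial configuration. The data set $\gD$ observes every move, the word $c_{\rm acc}$, and the vector $-c_{\rm rej}$.

\begin{proof}[Proof of Theorem \ref{thm:streams}]
Every observed vector has sign $1$. So $\succeq^*$ rationalizes $\gD$, which proves (i).

Now let $\succeq$ be any separable and stationary preference relation that rationalizes $\gD$. Its restriction to $X_0$ defines sets $\gP$ and $\gP^\circ$ as in Lemma \ref{lem:cone}. Putting $k$ zeros in front of a stream in $X_0$ shifts its array by $k$. By stationarity, $\gP$ therefore contains the image under $\iota$ of every move at every position. If a move turns a word $c$ into $c'$, then $c-c'$ is the vector of that move. Lemma \ref{lem:cone} shows that membership of $\iota(c')$ in $\gP$, or in $\gP^\circ$, passes to $\iota(c)$.

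If $\omega$ is accepted, a sequence of moves turns $c_\omega$ into $c_{\rm acc}$. Rows 5 and 6 add enough blanks, rows 1--4 carry out the run, and the twins of rows 6 and 5 remove the extra blanks. Hence
\begin{equation}\label{eq:accept}
\iota(c_\omega)\in\gP^\circ\ \text{ for every accepted }\omega.
\end{equation}
If $\omega$ is rejected, a sequence of moves turns $c_{\rm rej}$ into $c_\omega$ in the same way, with the twins of rows 1--4 retracing the run backward. Since $\iota(c_{\rm rej})\notin\gP$, we get $\iota(c_\omega)\notin\gP$. So the set $\{\omega:\iota(c_\omega)\in\gP\}$ separates the accepted inputs from the rejected ones. It is therefore not recursive, which proves (ii).

Finally, add to $\gD$ the observation of $-c_\omega$. If $\omega$ is accepted, \eqref{eq:accept} shows that the enlarged data set is not rationalizable. If $\omega$ is not accepted, then $\chi(c_\omega)=-1$, and the linear order $\succeq^*$ rationalizes it. The set of accepted inputs is recursively enumerable and not recursive, so its complement is not recursively enumerable. This proves (iii).
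\end{proof}

\section{Proofs for Section \ref{sec:applications}}

\subsection{Proof of Corollary \ref{cor:programs}}
Feasibility of rational linear programs is in $\mathrm P$, and feasibility of mixed integer linear programs is in $\NP$ \citep{schrijver1986}. By the nondeterministic time hierarchy theorem \citep{seiferas1978}, some language in $\NEXP$ is not decidable in nondeterministic time $O(2^h)$ on inputs of length $h$. Our reductions map such inputs to data of size $N\le h^\gamma$, for a constant $\gamma$ and all large $h$. A test as in (ii) with $\varepsilon\le1/(2\gamma)$ would decide this language in nondeterministic time $2^{O(\sqrt h)}$, a contradiction. The same argument with the deterministic hierarchy theorem \citep{hartmanis1965} gives (i).

For (iii), the feasible systems are recursively enumerable: run through the values of the integer unknowns and apply Tarski's decision procedure to the real ones. A test would make the rationalizable data sets recursively enumerable, contrary to Theorem \ref{thm:streams}(iii). \qed

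\subsection{Proof of Corollary \ref{cor:certificates}}
Such certificates would place a $\NEXP$-complete problem in $\mathrm{coNP}$. Then $\NP\subseteq\NEXP\subseteq\mathrm{coNP}$, so $\NP=\mathrm{coNP}$ and $\NP=\NEXP$, which is false. \qed

\subsection{Proof of Corollary \ref{cor:usc}}
Use the market data constructed in the proof of Theorem \ref{thm:market}. If the instance has no solution, no complete and separable preference rationalizes them. If it has a solution, let $\operatorname{rank}$ number the elements of $\{0,1\}^n$ in the order of Lemma \ref{lem:reduction}(a). With rounding to $\Theta=\{0,1\}$, define
\[
U(y)=\operatorname{rank}(\lfloor y\rfloor)+\frac{\sum_iy_i}{1+\sum_iy_i}.
\]
This function is strictly increasing. It represents the lexicographic combination of two separable criteria, so its preference is separable. It is upper semicontinuous because $\lfloor z\rfloor\le\lfloor y\rfloor$ for all $z$ near $y$. It rationalizes the data by the last paragraph of the proof of Lemma \ref{lem:grid}. \qed

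\subsection{Proof of Corollary \ref{cor:prediction}}
Let $x=\phi^{-1}(\iota(c_\omega)^+)$ and $y=\phi^{-1}(\iota(c_\omega)^-)$. If $\omega$ is accepted, then $\gD$ predicts $x$ over $y$ by \eqref{eq:accept}. Otherwise $y\succ^*x$, so it does not. \qed

\begin{thebibliography}{99}
\small
\bibitem[Afriat(1967)]{afriat1967} S. N. Afriat. The construction of utility functions from expenditure data. \emph{International Economic Review}, 8:67--77, 1967.

\bibitem[Bludov and Glass(2012)]{bludov2012} V. V. Bludov and A. M. W. Glass. A finitely presented orderable group with insoluble word problem. \emph{Bulletin of the London Mathematical Society}, 44:85--98, 2012.

\bibitem[Caradonna and Chambers(2024)]{caradonna2024} P. Caradonna and C. P. Chambers. Revealed invariant preference. arXiv:2408.04573, 2024.

\bibitem[Chambers et~al.(2017)]{chambers2017} C. P. Chambers, F. Echenique, and E. Shmaya. General revealed preference theory. \emph{Theoretical Economics}, 12:493--511, 2017.

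\bibitem[Chandra et~al.(1981)]{chandra1981} A. K. Chandra, D. C. Kozen, and L. J. Stockmeyer. Alternation. \emph{Journal of the ACM}, 28:114--133, 1981.

\bibitem[Cherchye et~al.(2015)]{cherchye2015} L. Cherchye, T. Demuynck, B. De Rock, and P. Hjertstrand. Revealed preference tests for weak separability: An integer programming approach. \emph{Journal of Econometrics}, 186:129--141, 2015.

\bibitem[Conder and Slinko(2004)]{conder2004} M. Conder and A. Slinko. A counterexample to Fishburn's conjecture on finite linear qualitative probability. \emph{Journal of Mathematical Psychology}, 48:425--431, 2004.

\bibitem[Debreu(1960)]{debreu1960} G. Debreu. Topological methods in cardinal utility theory. In \emph{Mathematical Methods in the Social Sciences}, 16--26. Stanford University Press, 1960.

\bibitem[de~Finetti(1937)]{definetti1937} B. de Finetti. La pr\'evision: ses lois logiques, ses sources subjectives. \emph{Annales de l'Institut Henri Poincar\'e}, 7:1--68, 1937.

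\bibitem[Downey and Kurtz(1986)]{downey1986} R. G. Downey and S. A. Kurtz. Recursion theory and ordered groups. \emph{Annals of Pure and Applied Logic}, 32:137--151, 1986.

\bibitem[Echenique(2014)]{echenique2014} F. Echenique. Testing for separability is hard. arXiv:1401.4499, 2014.

\bibitem[Echenique and Saito(2015)]{echenique2015} F. Echenique and K. Saito. Savage in the market. \emph{Econometrica}, 83:1467--1495, 2015.

\bibitem[Egozcue(2026)]{egozcue2026} M. Egozcue. Revealed preference and probabilistic sophistication on general state spaces: A cumulative dominance approach. arXiv:2612.26473, 2026.

\bibitem[Fishburn(1996)]{fishburn1996} P. C. Fishburn. Finite linear qualitative probability. \emph{Journal of Mathematical Psychology}, 40:64--77, 1996.

\bibitem[Freer and Martinelli(2021)]{freer2021} M. Freer and C. Martinelli. An algebraic approach to revealed preference. arXiv:2105.15175, 2021.

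\bibitem[Goldsmith et~al.(2008)]{goldsmith2008} J. Goldsmith, J. Lang, M. Truszczy\'nski, and N. Wilson. The computational complexity of dominance and consistency in CP-nets. \emph{Journal of Artificial Intelligence Research}, 33:403--432, 2008.

\bibitem[Hartmanis and Stearns(1965)]{hartmanis1965} J. Hartmanis and R. E. Stearns. On the computational complexity of algorithms. \emph{Transactions of the American Mathematical Society}, 117:285--306, 1965.

\bibitem[Ibeling et~al.(2023)]{ibeling2023} D. Ibeling, T. Icard, K. Mierzewski, and M. Moss\'e. Probing the quantitative-qualitative divide in probabilistic reasoning. arXiv:2307.05659, 2023.

\bibitem[Koopmans(1960)]{koopmans1960} T. C. Koopmans. Stationary ordinal utility and impatience. \emph{Econometrica}, 28:287--309, 1960.

\bibitem[Kraft et~al.(1959)]{kraft1959} C. H. Kraft, J. W. Pratt, and A. Seidenberg. Intuitive probability on finite sets. \emph{Annals of Mathematical Statistics}, 30:408--419, 1959.

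\bibitem[Papadimitriou(1994)]{papadimitriou1994} C. H. Papadimitriou. \emph{Computational Complexity}, Chapter 20. Addison-Wesley, 1994.

\bibitem[Papadimitriou and Yannakakis(1986)]{papadimitriou1986} C. H. Papadimitriou and M. Yannakakis. A note on succinct representations of graphs. \emph{Information and Control}, 71:181--185, 1986.

\bibitem[Polisson et~al.(2020)]{polisson2020} M. Polisson, J. K.-H. Quah, and L. Renou. Revealed preferences over risk and uncertainty. \emph{American Economic Review}, 110:1782--1820, 2020.

\bibitem[Post(1947)]{post1947} E. L. Post. Recursive unsolvability of a problem of Thue. \emph{Journal of Symbolic Logic}, 12:1--11, 1947.

\bibitem[Richter(1966)]{richter1966} M. K. Richter. Revealed preference theory. \emph{Econometrica}, 34:635--645, 1966.

\bibitem[Rogers(1967)]{rogers1967} H. Rogers. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

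\bibitem[Savage(1954)]{savage1954} L. J. Savage. \emph{The Foundations of Statistics}. Wiley, 1954.

\bibitem[Schrijver(1986)]{schrijver1986} A. Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem[Scott(1964)]{scott1964} D. Scott. Measurement structures and linear inequalities. \emph{Journal of Mathematical Psychology}, 1:233--247, 1964.

\bibitem[Seiferas et~al.(1978)]{seiferas1978} J. I. Seiferas, M. J. Fischer, and A. R. Meyer. Separating nondeterministic time complexity classes. \emph{Journal of the ACM}, 25:146--167, 1978.

\bibitem[Varian(1983)]{varian1983} H. R. Varian. Non-parametric tests of consumer behaviour. \emph{Review of Economic Studies}, 50:99--110, 1983.
\end{thebibliography}

\end{document}
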